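\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}

\title[A short proof for the grammic monoid]{A short proof of the
Johnson--Malheiro description of the grammic monoid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Johnson and Malheiro proved that two words act in the same way on all rows,
under Schensted insertion, if and only if their longest weakly increasing
subsequences have the same length on every interval of the alphabet. We
deduce both implications from one formula, whose two sides satisfy the same
one-letter recurrence. The proof starts from the definitions and uses no
tableaux, Knuth relations or matrices. It works over every totally ordered
alphabet.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a totally ordered alphabet. A \emph{row} is a weakly increasing
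word over $A$, possibly the empty word $\varepsilon$. For a row $r$ and a
letter $a$, the row $r\cdot a$ is obtained from $r$ by replacing its leftmost
letter greater than $a$ with $a$, or by appending $a$ if there is no such
letter. For a word $u$, the row $r\cdot u$ is obtained by inserting the
letters of $u$ in this way, from left to right. Choffrut's \emph{grammic
monoid} \cite{C} is the quotient of $A^*$ that identifies two words when they
act in the same way on all rows.

For letters $p\le q$, let $u_{p,q}$ be the maximum length of a weakly
increasing subsequence of $u$ with all its letters in $[p,q]$. The empty
subsequence is allowed. Write $|u|$ for the length of $u$, and $p^N$ for the
row consisting of $N$ copies of $p$.

\begin{theorem}
Let $u,v\in A^*$ and let $N\ge\max\{|u|,|v|\}$ be an integer. The following
are equivalent:
\begin{enumerate}
\item[(a)] $r\cdot u=r\cdot v$ for every row $r$;
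\item[(b)] $p^N\cdot u=p^N\cdot v$ for every letter $p$;
\item[(c)] $u_{p,q}=v_{p,q}$ for all letters $p\le q$.
\end{enumerate}
\end{theorem}

\subsection*{Previous work}
For $A=[n]=\{1,\dots,n\}$, the equivalence of (a) and (c) is the main theorem
of Johnson and Malheiro \cite[Theorem~3.12]{JM}. It identifies the grammic
monoid with Izhakian's cloaktic monoid \cite{I}, which is defined by (c).
Choffrut \cite{C} had earlier given presentations for $n\le3$.

The proof in \cite{JM} is the only one we know of, and it has two parts.
For (c)$\Rightarrow$(a), it uses the facts that the numbers $u_{p,q}$ form a
tropical matrix representation and are plactic invariants
\cite[Lemmas~5.1 and~5.2]{CKKMO}. The invariance rests on Knuth's presentation
of the plactic monoid \cite{K}. It allows a word to be replaced by the row
reading of its tableau, to which a lemma of Johnson and Kambites
\cite[Lemma~2.8]{JK} is applied.

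For (a)$\Rightarrow$(c), there is a separate argument. One lets $u$ act on
$p^m$, where $m$ is exactly the number of letters less than $p$ in the bottom
row of the tableau of $u$, having checked that $v$ gives the same $m$. An
analysis of the bumping splits the resulting row into a piece from the tableau
of $u$ and a piece from the tableau of a second word, obtained from $u$ by
deleting the letters less than $p$. The second piece is then translated back
into subsequence lengths.

\subsection*{What is new}
Our contribution is a proof that is simpler in two ways.
\begin{itemize}
\item The separate argument for (a)$\Rightarrow$(c) disappears. The formula
that gives (c)$\Rightarrow$(a) also gives its converse, on substituting any
sufficiently long constant row.
\item That formula is obtained directly from the insertion of one letter into
one row. Tableaux, Knuth's theorem, plactic invariance, the lemma on row
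readings and the matrix representation are all unnecessary.
\end{itemize}
The whole proof is in Section~\ref{sec:proof}, and it uses no outside result.
Condition (b) and the extension to arbitrary alphabets come at no extra cost.

We do not claim the formula itself, \eqref{eq:main} below, as new. A matrix
form of it appears in the first part of the proof in \cite{JM}. For the empty
row it is Schensted's theorem on longest increasing subsequences \cite{S}. In
general it is a discrete version of the variational formula for Hammersley's
process; see \cite{AD} and \cite[Section~3.2]{Se}. Describing row insertion by
maxima of partial sums is standard in the piecewise linear approach to the
Robinson--Schensted--Knuth correspondence; see \cite{NY}. The idea of testing
on constant rows comes from \cite{JM}, and long rows were used in
\cite[Lemma~1]{C} to recover the number of occurrences of each letter.

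\section{The proof}\label{sec:proof}

For a row $r$, let $c_q(r)$ be the number of its letters that are at most $q$.
Equivalently, $c_q(r)$ is the last position of $r$ holding such a letter, or
$0$ if there is none. These numbers determine $r$, since its $k$th letter is
the least $q$ with $c_q(r)\ge k$.

\begin{lemma}
For every row $r$, word $u$ and letter $q$,
\begin{equation}\label{eq:main}
c_q(r\cdot u)=\max_{t\le q}\bigl(c_t(r)+u_{t,q}\bigr).
\end{equation}
\end{lemma}

(The maximum exists even if $A$ is infinite, as the terms are integers between
$0$ and $|r|+|u|$.)

\begin{proof}
Fix $r$. Both sides equal $c_q(r)$ when $u=\varepsilon$. By induction on
$|u|$, it suffices to show that each side, as a function $F_q(u)$, satisfies
\begin{equation}\label{eq:rec}
F_q(ua)=
\begin{cases}
\max\{F_q(u),\,F_a(u)+1\}&\text{if } a\le q,\\
F_q(u)&\text{otherwise,}
\end{cases}
\end{equation}
for every letter $a$.

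\emph{Left side.} Inserting $a$ into $r\cdot u$ writes $a$ in position
$c_a(r\cdot u)+1$, which was vacant or held a letter greater than $a$. So this
position is adjoined to the set of positions holding letters at most $q$ if
$a\le q$, and the set is unchanged otherwise. Taking the last position in the
set gives \eqref{eq:rec}.

\emph{Right side.} A weakly increasing subsequence of $ua$ either omits the
final $a$, or ends with it and has all its other letters at most $a$. Hence
\[
(ua)_{t,q}=
\begin{cases}
\max\{u_{t,q},\,u_{t,a}+1\}&\text{if } t\le a\le q,\\
u_{t,q}&\text{otherwise.}
\end{cases}
\]
Adding $c_t(r)$ and maximising over $t\le q$ gives \eqref{eq:rec}.
\end{proof}

\begin{proof}[Proof of the Theorem]
The Lemma gives (c)$\Rightarrow$(a), and (a)$\Rightarrow$(b) is trivial.
For (b)$\Rightarrow$(c), let $p\le q$ and put $r=p^N$ in \eqref{eq:main}. The
terms with $t<p$ are $u_{t,q}\le|u|\le N$. The terms with $t\ge p$ are
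$N+u_{t,q}$, which is largest at $t=p$. Thus
\[
c_q(p^N\cdot u)=N+u_{p,q}.
\]
The same holds for $v$, so (b) gives $u_{p,q}=v_{p,q}$.
\end{proof}

\section{Remarks}

\subsection*{The matrix formulation}
In \cite{JM}, the row $1^{\gamma_1}\cdots n^{\gamma_n}$ is written as the
vector $(\gamma_1,\dots,\gamma_n)$, and condition (c) is written as
$\varphi_n(u)=\varphi_n(v)$. For a nonempty word $w$, the $n\times n$ matrix
$\varphi_n(w)$ has $(p,q)$ entry $w_{p,q}$ if $p\le q$ and $-\infty$
otherwise. The matrix $\varphi_n(\varepsilon)$ is the max-plus identity, with
$0$ on the diagonal and $-\infty$ elsewhere. This convention makes no
difference. If both words are empty, both forms of the condition hold. If
exactly one is empty, both fail, since any letter $p$ of the other word makes
its $(p,p)$ entry positive. So the Theorem contains \cite[Theorem~3.12]{JM} as
stated there.

To read it as an embedding theorem, cut a weakly increasing subsequence of
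$uv$ at the end of $u$, as in \cite{CKKMO}. The weakly increasing subsequences
of $uv$ over $[p,q]$ are exactly those formed by one of $u$ over $[p,t]$
followed by one of $v$ over $[t,q]$, for some $t\in[p,q]$. Hence
$(uv)_{p,q}=\max_{p\le t\le q}(u_{p,t}+v_{t,q})$, and $\varphi_n$ is a
morphism. By the Theorem, it induces a faithful representation of the grammic
monoid of rank $n$ by upper triangular max-plus matrices.

\subsection*{Test rows}
Choffrut \cite[Proposition~1]{C} showed that words of length at most $N$ over
$[n]$ can be compared on the $(N+2)^n$ rows in which each letter occurs at
most $N+1$ times. By (b), the $n$ fixed rows $1^N,\dots,n^N$ suffice. For
example, both $3212$ and $2132$ act by
\[
1111\mapsto111112,\qquad 2222\mapsto122222,\qquad 3333\mapsto12333,
\]
which verifies Choffrut's relation $3212=2132$ in rank $3$.

\subsection*{Change of alphabet}
It is enough to check (c) when $p$ and $q$ occur in $uv$, because an interval
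can be shrunk to the least and greatest letters of $uv$ that it contains, and
both sides are $0$ if it contains none. So grammic equivalence does not depend
on the ambient alphabet. In particular, each grammic monoid of finite rank
embeds in the one of infinite rank, a fact proved by a further argument in
\cite[proof of Corollary~4.7]{JM}.

\end{document}
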